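\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\Var}{Var}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\IND}{\mathbf 1}
\newcommand{\De}{\mathrm d}
\newcommand{\og}{\overline g}
\newcommand{\caph}{\mathrm{Cap}^{\mathrm{hom}}}
\newcommand{\hh}{h^{\mathrm{hom}}}
\newcommand{\Otyp}{\Omega_{\mathrm{typ}}}

\begin{document}

\title[Hard wall repulsion by the maximum principle]{Hard wall repulsion for the Gaussian free field in random environment by the maximum principle}
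\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chiarini and Pasqui on the discrete Gaussian free field with uniformly elliptic random conductances on $\bbZ^d$, $d\geq3$, conditioned to be non-negative on a macroscopic domain. The theorem identifies the quenched decay rate of the probability of this event, the profile of the conditioned expectation, and the local limit of the recentered field. The conditioned expectation is the Green potential of the density of the field at the wall. We bound this density from above and from below by Gaussian functions of the expectation itself, and the maximum principle then determines the profile. The decay rate and the local limit are consequences. The proof uses no coarse graining, solidification or extreme value estimates. It applies to every stationary and ergodic environment, so the mixing assumption of the original theorem can be dropped.
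\end{abstract}

\maketitle

\section{Introduction}

This article concerns the \emph{entropic repulsion} of a harmonic crystal with impurities. An interface that has to stay above a hard wall moves far away from it, in order to make room for its downward fluctuations. The rigorous study of this effect began with~\cite{BEF,LM}; see~\cite{Vel} for a survey. For the homogeneous Gaussian free field on $\bbZ^d$, $d\geq3$, Bolthausen, Deuschel and Zeitouni~\cite{BDZ} found the cost of the constraint and the height of the repulsion. Deuschel and Giacomin~\cite{DG} then proved that, seen from this height, the conditioned field converges to the free field. More recently, Feldheim, Feldheim and Muirhead~\cite{FFM} treated a large class of stationary Gaussian fields, and Li and Shi~\cite{LS} studied a wall placed at the critical depth.

Chiarini and Pasqui~\cite{CP} extended the results of~\cite{BDZ,DG} to the field with uniformly elliptic \emph{random conductances} whose law is sufficiently mixing. They discovered that the repulsion height is set by the largest on-site variance that the environment can produce. Our aim is to give a simpler proof of their theorem, which needs only ergodicity of the environment.

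\medskip

Let us introduce the model. Fix $d\geq3$ and $0<\lambda\leq\Lambda<\infty$. An environment $\omega$ assigns a conductance $\omega_{x,y}=\omega_{y,x}\in[\lambda,\Lambda]$ to each pair of neighbors $x\sim y$ of $\bbZ^d$. Its law $\bbQ$ is stationary and ergodic under lattice shifts. Put $\mu^\omega_x=\sum_{y\sim x}\omega_{x,y}$, and let $X$, under $P^\omega_x$, be the continuous-time walk started at $x$ that jumps from $y$ to $z\sim y$ at rate $\omega_{y,z}/\mu^\omega_y$. We write
\begin{equation}
 q^\omega_t(x,y)=\frac{P^\omega_x[X_t=y]}{\mu^\omega_y}\,,\qquad
 g^\omega(x,y)=\int_0^\infty q^\omega_t(x,y)\,\De t\,,\qquad
 \og=\esssup_{\omega}g^\omega(0,0)\,.
\end{equation}
The Gaussian free field $(\varphi_x)_{x\in\bbZ^d}$ is the centered Gaussian field with covariance $g^\omega$, and $\bbP^\omega$ denotes its law.

For $\bbQ$-a.e.\ $\omega$, the diffusively rescaled walk converges to a Brownian motion with a deterministic, non-degenerate covariance $\Sigma^2$. Let $Z$, under $W_x$, be the Brownian motion started at $x$ with covariance $a^{\mathrm{hom}}=\bbE_\bbQ[\mu^\omega_0]\,\Sigma^2$ (see Remark~\ref{rem:normalization} for this choice of speed). For a bounded open or compact set $A\subseteq\bbR^d$, let $H_A=\inf\{t>0:Z_t\in A\}$ and
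\begin{equation}
 \hh_A(x)=W_x[H_A<\infty]\,,\qquad
 \caph(A)=\frac12\int_{\bbR^d}\nabla\hh_A\cdot a^{\mathrm{hom}}\nabla\hh_A\,\De x\,.
\end{equation}
As in~\cite{CP}, we fix a non-empty, bounded, open set $V\subseteq\bbR^d$ that is \emph{strongly regular}, meaning that $W_x[H_V=0]=1$ for all $x\in\partial V$. The hard wall event is
\begin{equation}
 \cW^+_N=\{\varphi_x\geq0\text{ for all }x\in V_N\}\,,\qquad\text{where }V_N=(NV)\cap\bbZ^d\,.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\bbQ$ be stationary and ergodic. There is a set $\Otyp$ of full $\bbQ$-measure such that the following holds for every $\omega\in\Otyp$.
\begin{itemize}
\item[i)] The probability of the hard wall event satisfies
\begin{equation}
 \lim_{N\to\infty}\frac{1}{N^{d-2}\log N}\log\bbP^\omega[\cW^+_N]=-2\og\,\caph(V)\,.
\end{equation}
\item[ii)] The conditioned expectation satisfies
\begin{equation}
 \lim_{N\to\infty}\sup_{x\in\bbZ^d}\bigg|\frac{\bbE^\omega[\varphi_x|\cW^+_N]}{\sqrt{4\og\log N}}-\hh_V(x/N)\bigg|=0\,.
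\end{equation}
\item[iii)] With $a_N=\bbE^\omega[\varphi_0|\cW^+_N]$, the law of $\varphi-a_N$ under $\bbP^\omega[\,\cdot\,|\cW^+_N]$ converges weakly to $\bbP^\omega$ on the product space $\bbR^{\bbZ^d}$.
\end{itemize}
\end{theorem}

For i.i.d.\ or polynomially mixing conductances this is Theorem~1.1 of~\cite{CP}. In Remark~6.4 there, the authors suggest on the basis of their method that some decorrelation may be necessary. Theorem~\ref{thm:main} shows that it is not.

\medskip

Let us explain how the two proofs differ. In~\cite{CP}, the upper bound in i) comes first. It is obtained by a coarse graining at a scale close to $N^{2/d}$, in the manner of~\cite{Szn15,CN}. This calls for uniform asymptotics of the maxima of local fields, bounds on suprema of harmonic averages, and a solidification estimate. The lower bound in ii) then requires a second, perturbed version of the same large deviation argument.

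We start from ii) instead. Let $u_N(x)=\bbE^\omega[\varphi_x|\cW^+_N]$ and, for $x\in V_N$, let $\rho_N(x)$ be the conditional density of $\varphi_x$ at height $0$. An integration by parts shows that $u_N$ is the Green potential of $\rho_N$. The heart of the proof is the pair of one-site estimates
\begin{equation}\label{eq:intro}
 c(R)\exp\bigg\{-\frac{u_N(x)^2}{2g^\omega_{B(x,R)}(x,x)}\bigg\}\leq\rho_N(x)\leq C\exp\bigg\{-\frac{(u_N(x)-1)_+^2}{2\og}\bigg\}\,,
\end{equation}
where $g^\omega_{B(x,R)}$ is the Green function killed outside a box of \emph{fixed} radius $R$, lying in the interior of $V_N$. Thus $u_N$ satisfies two semilinear elliptic inequalities. A charge of size $N^{-2}$ per site of $V_N$ creates a potential of order one, and $\exp\{-u^2/2\og\}$ equals $N^{-2}$ at $u=\sqrt{4\og\log N}$. The maximum principle turns this observation into ii). A single barrier function serves for both bounds: the potential of an approximate equilibrium measure of $V_N$, carried by sites of nearly maximal variance. Once ii) is known, the upper bound in i) is one application of Jensen's inequality, and iii) follows from the Markov property and H\"older regularity.

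Several ingredients come from earlier work. The formula for $u_N$ is the classical expression for the mean of a truncated Gaussian vector~\cite{Tal}. The superharmonicity of $u_N$, the use of Brascamp--Lieb concentration, and an upper bound like the one in~\eqref{eq:intro} appear in~\cite[Lemmas~2.3 and~3.4]{DG} and in~\cite[Section~5 and Appendix~B]{CP}. From~\cite{CP} we also take the idea of detecting high variances through $g^\omega_{B(x,R)}$, and that of using H\"older regularity to make the recentering constant. Balancing an entropic force $\exp\{-u^2/2\og\}$ against the elastic energy is the usual heuristic for repulsion~\cite{BEF,Vel}, and a related semilinear equation in the continuum arises in~\cite{LS} as the Euler--Lagrange equation of a rate function. The lower bound in i) is the standard combination of a shift and a Gaussian correlation inequality; compare~\cite{BDZ,FFM}. What is new, to our knowledge, is the lower bound in~\eqref{eq:intro}, and the use of the two bounds together to find $u_N$ without any prior estimate on $\bbP^\omega[\cW_N^+]$. No result of~\cite{CP} is used below.

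\medskip

The article is organized as follows. Section~\ref{sec:notation} lists the standard results on which we rely. Section~\ref{sec:prelim} proves~\eqref{eq:intro}, and Section~\ref{sec:barrier} constructs the barrier. Parts ii), i) and iii) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:mean}, \ref{sec:prob} and~\ref{sec:path}, respectively.

Positive constants $c,C$ may vary between occurrences, while $c_1$ is fixed. They may depend on $d,\lambda,\Lambda,\bbQ$ and $V$. Any other dependence is displayed.

\section{Notation and standard results}\label{sec:notation}

From now on we omit the superscript $\omega$. We write $B(x,R)=\{y\in\bbZ^d:|x-y|_\infty\leq R\}$ and $\langle f,k\rangle=\sum_xf(x)k(x)$. For a finite set $U\subseteq\bbZ^d$, we denote by $\partial U$ its outer boundary, by $T_U$ the exit time of the walk from $U$, and by $g_U$ the Green function of the walk killed at $T_U$. Then $0\leq g_U\uparrow g$ as $U\uparrow\bbZ^d$, and $g_U(x,x)\geq1/\mu_x\geq c$ for $x\in U$.

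\subsection{The Green function}
Uniformly in $\omega$, the Gaussian heat kernel bounds~\cite{Del99,Bar} give
\begin{equation}\label{eq:green}
 q_t(x,y)\leq C\,(1\vee t\vee|x-y|^2)^{-d/2}\,,\qquad\text{and hence}\qquad g(x,y)\leq C\,(1+|x-y|)^{2-d}\,.
\end{equation}
Harmonic functions are H\"older continuous~\cite[Proposition~6.2]{Del97}: there is $\theta\in(0,1)$, depending only on $d,\lambda,\Lambda$, such that if $v$ is harmonic for the walk in $B(0,2r)$, $r\geq1$, then
\begin{equation}\label{eq:holder}
 |v(x)-v(0)|\leq C\,(|x|_\infty/r)^\theta\max_{B(0,2r)}|v|\,,\qquad x\in B(0,r)\,.
\end{equation}

Our only input from homogenization is the quenched local limit theorem for stationary ergodic conductances~\cite[Theorem~1.11]{ADS}. Let $k_t$ be the centered Gaussian density with covariance $t\Sigma^2$. The theorem states that, $\bbQ$-a.s., $n^dq_{n^2t}(0,\lfloor nz\rfloor)\to k_t(z)/\bbE_\bbQ[\mu_0]$ as $n\to\infty$, locally uniformly in $(t,z)\in(0,\infty)\times\bbR^d$. The Green function of $Z$ is
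\[
 \Gamma(z)=\frac{1}{\bbE_\bbQ[\mu_0]}\int_0^\infty k_t(z)\,\De t\,.
\]
It is positive, smooth away from $0$, and homogeneous of degree $2-d$. Take $n=|x|_\infty$ and $z=x/n$ in the local limit theorem and integrate over $t$. By~\eqref{eq:green} the integrands are dominated by $C(1\vee t)^{-d/2}$, so
\begin{equation}\label{eq:greenasymp}
 \lim_{|x|\to\infty}g(0,x)/\Gamma(x)=1\,,\qquad\bbQ\text{-a.s.}
\end{equation}

For finitely supported $\sigma:\bbZ^d\to\bbR$, we define the potential $G\sigma(x)=\sum_yg(x,y)\sigma(y)$. It vanishes at infinity and solves
\begin{equation}\label{eq:poisson}
 \sum_{y\sim x}\omega_{x,y}\big(G\sigma(x)-G\sigma(y)\big)=\sigma(x)\,,\qquad x\in\bbZ^d\,.
\end{equation}
We use the maximum principle in the following form.

\begin{lemma}\label{lem:max}
Let $\sigma,\sigma'$ be finitely supported. Suppose that $\sigma(x)\leq\sigma'(x)$ at every $x$ where $G\sigma(x)>G\sigma'(x)$. Then $G\sigma\leq G\sigma'$ on $\bbZ^d$.
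\end{lemma}
\begin{proof}
Otherwise $G(\sigma-\sigma')$ has a positive maximum, attained on a finite set. At a point $x$ of this set with a neighbor outside it, \eqref{eq:poisson} gives $\sigma(x)>\sigma'(x)$, a contradiction.
\end{proof}

\subsection{Brownian potential theory}\label{sec:brownian}
We need the following classical facts, for which we refer to~\cite{PS}. For compact $K$, there is a measure $e_K$ on $K$, of total mass $\caph(K)$, such that $\hh_K=\Gamma*e_K$. In particular $\hh_K$ is lower semicontinuous. If compact sets $K_n$ increase to $V$, then $\hh_{K_n}\uparrow\hh_V$ pointwise and $\caph(K_n)\uparrow\caph(V)$. The function $\hh_V$ is positive, is harmonic for $Z$ outside $\overline V$, and vanishes at infinity.

\subsection{Gaussian tools}
Let $\cF_A=\sigma(\varphi_x:x\in A)$. For finite $U$, put $\xi^U_x=E_x[\varphi_{X_{T_U}}]$ and $\psi^U=\varphi-\xi^U$. The Markov property~\cite[Proposition~2.3]{Szn12} says that
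\begin{equation}\label{eq:markov}
 \text{$\psi^U$ is independent of $\cF_{U^c}$ and is centered Gaussian with covariance $g_U$.}
\end{equation}
In particular $\Var[\xi^U_x]=g(x,x)-g_U(x,x)$. For finitely supported $f$ and any event $A$, the Cameron--Martin formula reads
\begin{equation}\label{eq:CM}
 \bbE\big[e^{\langle f,\varphi\rangle}\IND_A\big]=e^{\langle f,Gf\rangle/2}\,\bbP[\varphi+Gf\in A]\,.
\end{equation}
Finally, let $Y$ be a centered Gaussian vector in $\bbR^n$. We use three classical inequalities.
\begin{itemize}
\item (Pr\'ekopa~\cite{Pre}) If $A\subseteq\bbR^n$ is convex, then $m\mapsto P[Y+m\in A]$ is log-concave.
\item (Slepian~\cite{Sle}) If all covariances are non-negative, then $P[Y_i\geq0\text{ for all }i]\geq2^{-n}$.
\item (\v Sid\'ak~\cite{Sid}) For $a>0$, one has $P[|Y_i|\leq a\text{ for all }i]\geq\prod_iP[|Y_i|\leq a]$.
\end{itemize}

\section{Preliminary estimates for the conditioned field}\label{sec:prelim}

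In this section we prove~\eqref{eq:intro}. We fix $N$ and an environment with $g(x,x)\leq\og$ for all $x$, a property that holds $\bbQ$-a.s.\ by stationarity. We write $\bbP^+_N=\bbP[\,\cdot\,|\cW^+_N]$, with expectation $\bbE^+_N$ and variance $\Var^+_N$, and $u_N(x)=\bbE^+_N[\varphi_x]$. The first lemma is a well-known form of the Brascamp--Lieb inequality~\cite{BL}, whose short proof we include.

\begin{lemma}\label{lem:BL}
Let $Y=\langle f,\varphi\rangle$ with $f$ finitely supported. Then $\Var^+_N[Y]\leq\Var[Y]$, and
\begin{equation}\label{eq:BL}
 \log\bbE^+_N[e^{tY}]\leq t\,\bbE^+_N[Y]+\tfrac12t^2\Var[Y]\,,\qquad t\in\bbR\,.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{eq:CM},
\[
 \log\bbE^+_N[e^{tY}]-\tfrac12t^2\Var[Y]=\log\bbP[\varphi+t\,Gf\in\cW^+_N]-\log\bbP[\cW^+_N]\,.
\]
The left-hand side is smooth in $t$, and the right-hand side is concave by Pr\'ekopa's theorem. So this function has non-positive second derivative at $0$ and lies below its tangent at $0$. These are the two claims.
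\end{proof}

For $x\in V_N$, the variable $\varphi_x$ has under $\bbP^+_N$ the density
\begin{equation}\label{eq:density}
 p_x(t)=\frac{e^{-t^2/2g(x,x)}}{\sqrt{2\pi g(x,x)}}\,\frac{\bbP[\cW^+_N|\varphi_x=t]}{\bbP[\cW^+_N]}\,,\qquad t\geq0\,.
\end{equation}
Here and below, conditioning on values of the field refers to the usual Gaussian conditional laws. We define the \emph{density at the wall} by $\rho_N(x)=p_x(0)$ for $x\in V_N$, and $\rho_N(x)=0$ for $x\notin V_N$.

\begin{lemma}\label{lem:potential}
One has $u_N=G\rho_N$. In particular $u_N$ is non-negative and superharmonic.
\end{lemma}
\begin{proof}
Fix $x\in\bbZ^d$, let $K=V_N\cup\{x\}$, and let $\gamma$ be the density of the non-degenerate Gaussian vector $(\varphi_y)_{y\in K}$. It satisfies
\[
 s_x\,\gamma(s)=-\sum_{y\in K}g(x,y)\,\partial_y\gamma(s)\,,\qquad s\in\bbR^K\,.
\]
Integrate over $\{s:s_y\geq0\text{ for all }y\in V_N\}$. The left-hand side gives $\bbP[\cW^+_N]\,u_N(x)$. For $y\in V_N$, the integral of $-\partial_y\gamma$ is the integral of $\gamma$ over the face $\{s_y=0\}$ of this region, which is $\bbP[\cW^+_N]\,\rho_N(y)$. For $y\notin V_N$ it is zero.
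\end{proof}

The next proposition bounds $\rho_N(x)$ in terms of $u_N(x)$.

\begin{prop}\label{prop:wall}
For every $x\in V_N$,
\begin{equation}\label{eq:rhoupper}
 \rho_N(x)\leq c_1\exp\bigg\{-\frac{(u_N(x)-1)_+^2}{2\og}\bigg\}\,.
\end{equation}
If moreover $B(x,R+1)\subseteq V_N$ for an integer $R\geq1$, then
\begin{equation}\label{eq:rholower}
 \rho_N(x)\geq c(R)\exp\bigg\{-\frac{u_N(x)^2}{2g_{B(x,R)}(x,x)}\bigg\}\,.
\end{equation}
\end{prop}
\begin{proof}
Given $\varphi_x=t$, the field has mean $t\,g(\cdot,x)/g(x,x)$ and a covariance that does not depend on $t$. Since $g\geq0$, the probability $\bbP[\cW^+_N|\varphi_x=t]$ is non-decreasing in $t$. As $g(x,x)\geq c$, it follows from~\eqref{eq:density} that $p_x(t)\geq c\,\rho_N(x)$ for $t\in[0,1]$. Hence $\rho_N(x)\leq c_1\bbP^+_N[\varphi_x\leq1]$. The exponential Chebyshev inequality and~\eqref{eq:BL}, with $Y=\varphi_x$, give~\eqref{eq:rhoupper}.

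We turn to~\eqref{eq:rholower}. Put $U=B(x,R)$ and $v=g_U(x,x)\in[c,C]$. The event $A=\{\varphi\geq0\text{ on }V_N\setminus U\}$ belongs to $\cF_{U^c}$ and contains $\cW^+_N$. Given $\cF_{U^c}$, the variable $\varphi_x$ is Gaussian with mean $\xi^U_x$ and variance $v$. Conditioning first on $\cF_{U^c}$ and then on $\varphi_x$, we obtain
\begin{equation}\label{eq:twostep}
 \bbP[\cW^+_N]\,\rho_N(x)=\bbE\bigg[\IND_A\,\frac{e^{-(\xi^U_x)^2/2v}}{\sqrt{2\pi v}}\;\bbP\big[\varphi\geq0\text{ on }U\setminus\{x\}\,\big|\,\cF_{U^c},\,\varphi_x=0\big]\bigg]\,.
\end{equation}
On $A$ the field is non-negative on $\partial U\subseteq V_N\setminus U$. Together with $\varphi_x=0$, this makes $\xi^{U\setminus\{x\}}$ non-negative on $U\setminus\{x\}$. By~\eqref{eq:markov} and Slepian's inequality, the conditional probability in~\eqref{eq:twostep} is therefore at least $\bbP[\psi^{U\setminus\{x\}}\geq0]\geq2^{-|U|}$ on $A$. We now replace $A$ by the smaller event $\cW^+_N$, divide by $\bbP[\cW_N^+]$, and apply Jensen's inequality:
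\[
 \rho_N(x)\geq c(R)\,\bbE^+_N\big[e^{-(\xi^U_x)^2/2v}\big]\geq c(R)\exp\Big\{-\frac{1}{2v}\bbE^+_N\big[(\xi^U_x)^2\big]\Big\}\,.
\]
By Lemma~\ref{lem:potential}, the mean $\bbE^+_N[\xi^U_x]=E_x[u_N(X_{T_U})]$ lies in $[0,u_N(x)]$. By Lemma~\ref{lem:BL}, $\Var^+_N[\xi^U_x]\leq\og$. Thus $\bbE^+_N[(\xi^U_x)^2]\leq u_N(x)^2+\og$, and~\eqref{eq:rholower} follows.
\end{proof}

\section{Quenched approximation of the equilibrium measure}\label{sec:barrier}

The exponents in Proposition~\ref{prop:wall} nearly match at sites where $g_{B(x,R)}(x,x)$ is close to $\og$. In this section we place an approximate equilibrium measure on such sites. We begin in the continuum.

\begin{lemma}\label{lem:continuum}
For every $\eta>0$ there is a continuous function $f\geq0$, with compact support in $V$, such that
\[
 \Gamma*f\leq1\,,\qquad\|\Gamma*f-\hh_V\|_\infty\leq\eta\,,\qquad\Big|\int f\,\De x-\caph(V)\Big|\leq\eta\,.
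\]
\end{lemma}
\begin{proof}
Take compact sets $K_n\uparrow V$ and recall Section~\ref{sec:brownian}. The function $\hh_V=\sup_n\hh_{K_n}$ is lower semicontinuous and at most $1$. By strong regularity it equals $1$ on $\overline V$, so it is continuous at each point of $\overline V$. It is harmonic elsewhere and vanishes at infinity, so it is uniformly continuous. The functions $\hh_V-\hh_{K_n}$ are upper semicontinuous, vanish at infinity and decrease to $0$. By Dini's theorem they converge uniformly.

Fix $n$ such that $\|\hh_V-\hh_{K_n}\|_\infty\leq\eta/2$ and $\caph(V)-\caph(K_n)\leq\eta$. Let $\chi$ be a smooth probability density supported in a ball around $0$, so small that $f=e_{K_n}*\chi$ is supported in $V$ and $\|\hh_V*\chi-\hh_V\|_\infty\leq\eta/2$. Since $\Gamma*f=\hh_{K_n}*\chi$ and $\int f\,\De x=\caph(K_n)$, this $f$ has the required properties.
\end{proof}

\begin{prop}\label{prop:barrier}
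Let $\varepsilon\in(0,1/2]$. There is an integer $R=R(\varepsilon)\geq1$ such that, for $\bbQ$-a.e.\ $\omega$ and all large $N$, one can find $\nu_N:\bbZ^d\to[0,C(\varepsilon)N^{-2}]$ with the following properties:
\begin{gather}
 \nu_N(y)>0\quad\Longrightarrow\quad B(y,R+1)\subseteq V_N\ \text{ and }\ g_{B(y,R)}(y,y)\geq(1-\varepsilon)\og\,,\label{eq:support}\\
 \sup_{x\in\bbZ^d}\big|G\nu_N(x)-\hh_V(x/N)\big|\leq\varepsilon\,,\label{eq:profile}\\
 \big|N^{2-d}\langle\nu_N,1\rangle-\caph(V)\big|\leq\varepsilon\,.\label{eq:mass}
\end{gather}
\end{prop}
\begin{proof}
Let $\eta=\varepsilon/3$. We call $y\in\bbZ^d$ \emph{good} if
\[
 g_{B(y,R)}(y,y)\geq(1-\varepsilon)\og\qquad\text{and}\qquad\Big|\frac{g(x,y)}{\Gamma(x-y)}-1\Big|\leq\eta\ \text{ whenever }|x-y|>R\,.
\]
The event $\{g(0,0)>(1-\varepsilon)\og\}$ has positive probability. By~\eqref{eq:greenasymp}, almost surely on this event the origin is good for all large $R$. We can thus fix $R$ such that $\kappa=\bbQ[0\text{ is good}]>0$. With $f$ from Lemma~\ref{lem:continuum}, define
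\[
 \nu_N(y)=\frac{f(y/N)}{\kappa N^2}\,\IND_{\{y\text{ is good}\}}\,,\qquad m_N=N^{2-d}\sum_{y\in\bbZ^d}\nu_N(y)\,\delta_{y/N}\,.
\]
Since $f$ has compact support in $V$, \eqref{eq:support} holds for large $N$. By the spatial ergodic theorem~\cite[Chapter~6, Theorem~2.8]{Kre}, almost surely the proportion of good sites in $(ND)\cap\bbZ^d$ tends to $\kappa$ for every axis-parallel box $D$ with rational corners. (Apply it to boxes with a corner at the origin, and use inclusion--exclusion.) Approximation by step functions shows that, $\bbQ$-a.s.,
\begin{equation}\label{eq:weak}
 m_N\to f(x)\,\De x\quad\text{weakly}\,.
\end{equation}
In particular~\eqref{eq:mass} holds for large $N$.

To prove~\eqref{eq:profile} we cut off the singularity of $\Gamma$. For $r\in(0,1)$, let $\Gamma_r=\Gamma\wedge\max_{|z|=r}\Gamma(z)$. This function is Lipschitz, is bounded by $Cr^{2-d}$, and equals $\Gamma$ on $\{|z|\geq r\}$. Weak convergence is uniform over bounded equi-Lipschitz families, so~\eqref{eq:weak} gives $\|\Gamma_r*m_N-\Gamma_r*f\|_\infty\to0$. Also $0\leq\Gamma*f-\Gamma_r*f\leq C(\varepsilon)r^2$. For $N>R/r$, compare the two sums
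\[
 G\nu_N(x)=\sum_yg(x,y)\,\nu_N(y)\,,\qquad\Gamma_r*m_N(x/N)=\sum_yN^{2-d}\,\Gamma_r\Big(\frac{x-y}{N}\Big)\nu_N(y)\,.
\]
By~\eqref{eq:green} and the bound on $\Gamma_r$, the sites with $|x-y|<rN$ contribute at most $C(\varepsilon)r^2$ to each. At the other sites the second kernel equals $\Gamma(x-y)$, and only good sites contribute. Hence
\[
 \big|G\nu_N(x)-\Gamma_r*m_N(x/N)\big|\leq\eta\,\Gamma_r*m_N(x/N)+C(\varepsilon)r^2\,,\qquad x\in\bbZ^d\,.
\]
Let $N\to\infty$ and then $r\to0$. By Lemma~\ref{lem:continuum}, the upper limit of the left-hand side of~\eqref{eq:profile} is at most $2\eta<\varepsilon$.
\end{proof}

We let $\Otyp$ be the set of environments for which $\sup_xg(x,x)\leq\og$ and the conclusion of Proposition~\ref{prop:barrier} holds for every rational $\varepsilon\in(0,1/2]$. For the rest of the article we fix $\omega\in\Otyp$. Given such an $\varepsilon$, we write
\[
 w_N=G\nu_N\,,\qquad\alpha_N=\sqrt{4\og\log N}\,.
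\]
By~\eqref{eq:profile}, for large $N$,
\begin{equation}\label{eq:w}
 0\leq w_N\leq1+\varepsilon\ \text{ on }\bbZ^d\,,\qquad w_N\geq1-\varepsilon\ \text{ on }V_N\,.
\end{equation}

\begin{remark}\label{rem:normalization}
The speed of $Z$ does not affect $\hh_V$, but it fixes the normalization of $\caph$. The constant in~\cite{CP} enters as the limit of $N^{2-d}\mathrm{Cap}^\omega(V_N)$, where $\mathrm{Cap}^\omega(V_N)$ is the mass of the measure $e$ on $V_N$ with $Ge=1$ on $V_N$. The factor $\bbE_\bbQ[\mu_0]$ in our $a^{\mathrm{hom}}$, which is not displayed in~\cite{CP}, makes $\caph(V)$ equal to this limit. Indeed $\langle\nu_N,1\rangle=\langle\nu_N,Ge\rangle=\langle w_N,e\rangle$, so~\eqref{eq:mass} and~\eqref{eq:w} give $N^{2-d}\mathrm{Cap}^\omega(V_N)\to\caph(V)$.
\end{remark}

\section{Profile of the conditioned expectation}\label{sec:mean}

We now trap $u_N=G\rho_N$ between two multiples of $w_N$, up to an additive constant.

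\begin{prop}\label{prop:sandwich}
For every rational $\varepsilon\in(0,1/2]$ and all large $N$,
\begin{equation}\label{eq:sandwich}
 \frac{1-\varepsilon}{1+\varepsilon}\,\alpha_Nw_N\leq u_N\leq\frac{\alpha_N+1}{1-\varepsilon}\,w_N+C\qquad\text{on }\bbZ^d\,.
\end{equation}
\end{prop}
\begin{proof}
\emph{Lower bound.} Let $\sigma=\frac{1-\varepsilon}{1+\varepsilon}\alpha_N\nu_N$. By Lemma~\ref{lem:max}, it suffices to check that $\sigma(x)\leq\rho_N(x)$ at every $x$ with $G\sigma(x)>u_N(x)$. This is clear if $\nu_N(x)=0$. Otherwise~\eqref{eq:support} applies to $x$, and $0\leq u_N(x)\leq(1-\varepsilon)\alpha_N$ by~\eqref{eq:w}. Then~\eqref{eq:rholower} gives
\[
 \rho_N(x)\geq c(\varepsilon)\exp\Big\{-\frac{(1-\varepsilon)\alpha_N^2}{2\og}\Big\}=c(\varepsilon)N^{-2+2\varepsilon}\,.
\]
For large $N$, uniformly in $x$, this exceeds $C(\varepsilon)\alpha_NN^{-2}\geq\sigma(x)$.

\emph{Upper bound.} Let $\sigma'=\frac{\alpha_N+1}{1-\varepsilon}\nu_N+c_1N^{-2}\IND_{V_N}$. We check that $\rho_N(x)\leq\sigma'(x)$ at every $x$ with $u_N(x)>G\sigma'(x)$. This is clear if $x\notin V_N$. Otherwise $u_N(x)\geq\alpha_N+1$ by~\eqref{eq:w}, and~\eqref{eq:rhoupper} gives $\rho_N(x)\leq c_1N^{-2}\leq\sigma'(x)$. Lemma~\ref{lem:max} yields $u_N\leq G\sigma'$. It remains to note that $G\IND_{V_N}\leq CN^2$ by~\eqref{eq:green}.
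\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, ii)]
By~\eqref{eq:sandwich}, \eqref{eq:profile} and~\eqref{eq:w},
\[
 \limsup_{N\to\infty}\sup_{x\in\bbZ^d}\big|u_N(x)/\alpha_N-\hh_V(x/N)\big|\leq4\varepsilon\,,
\]
and we let $\varepsilon\to0$.
\end{proof}

\section{Quenched probability of the hard wall event}\label{sec:prob}

Both bounds on $\bbP[\cW^+_N]$ come from the Gaussian variable $\langle\nu_N,\varphi\rangle$. By~\eqref{eq:mass} and~\eqref{eq:w}, its variance $\cE_N=\langle\nu_N,w_N\rangle$ satisfies, for large $N$,
\begin{equation}\label{eq:energy}
 (1-\varepsilon)\big(\caph(V)-\varepsilon\big)\leq N^{2-d}\cE_N\leq(1+\varepsilon)\big(\caph(V)+\varepsilon\big)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, i)]
\emph{Upper bound.} Let $b=\frac{1-\varepsilon}{1+\varepsilon}\alpha_N$, so that $u_N\geq b\,w_N$ by~\eqref{eq:sandwich}. Jensen's inequality under $\bbP^+_N$ gives
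\[
 e^{b^2\cE_N/2}=\bbE\big[e^{b\langle\nu_N,\varphi\rangle}\big]\geq\bbP[\cW^+_N]\,e^{b\langle\nu_N,u_N\rangle}\geq\bbP[\cW^+_N]\,e^{b^2\cE_N}\,.
\]

\emph{Lower bound.} Let $b'=\alpha_N/(1-\varepsilon)$ and $S=\{|\varphi_x|\leq\alpha_N\text{ for all }x\in V_N\}$. By~\eqref{eq:w}, the event $\{\varphi-b'w_N\in S\}$ is contained in $\cW^+_N$. As $S$ is symmetric, $\langle\nu_N,\varphi\rangle$ has mean zero given $S$. Hence~\eqref{eq:CM} and Jensen's inequality give
\[
 \bbP[\cW^+_N]\geq e^{-(b')^2\cE_N/2}\,\bbE\big[e^{-b'\langle\nu_N,\varphi\rangle}\IND_S\big]\geq e^{-(b')^2\cE_N/2}\,\bbP[S]\,.
\]
Since $\bbP[|\varphi_x|>\alpha_N]\leq2e^{-\alpha_N^2/2\og}=2N^{-2}$, \v Sid\'ak's inequality gives $\bbP[S]\geq(1-2N^{-2})^{|V_N|}\geq e^{-CN^{d-2}}$.

We have shown that, for large $N$,
\[
 -\frac{2\og\,\cE_N\log N}{(1-\varepsilon)^2}-CN^{d-2}\leq\log\bbP[\cW^+_N]\leq-\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^2\,2\og\,\cE_N\log N\,.
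\]
Divide by $N^{d-2}\log N$, use~\eqref{eq:energy}, and let $N\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Entropic repulsion: The local limit}\label{sec:path}

It remains to prove iii). We first show that $u_N$ becomes flat near the origin, and then apply the Markov property in a large fixed box. Recall that $a_N=u_N(0)$. By ii) and the positivity of $\hh_V(0)$ we have $a_N\to\infty$, wherever the origin lies with respect to $V$.

\begin{lemma}\label{lem:flat}
For every $x\in\bbZ^d$, one has $u_N(x)-a_N\to0$ as $N\to\infty$.
\end{lemma}
\begin{proof}
By ii), $\min_{V_N}u_N\geq(1-o(1))\alpha_N$, so~\eqref{eq:rhoupper} gives $\max_y\rho_N(y)\leq N^{-2+o(1)}$. Fix $x\neq0$. If $|y|_\infty\geq4|x|_\infty$, we may apply~\eqref{eq:holder} to $g(\cdot,y)$ with $r=|y|_\infty/4$. Together with~\eqref{eq:green}, this shows that $|g(x,y)-g(0,y)|\leq C(x)(1+|y|)^{2-d-\theta}$ for all $y\in\bbZ^d$. By Lemma~\ref{lem:potential},
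\[
 |u_N(x)-u_N(0)|\leq C(x)\,N^{-2+o(1)}\sum_{y\in V_N}(1+|y|)^{2-d-\theta}\leq C(x)\,N^{-\theta+o(1)}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, iii)]
It suffices to show that $\bbE^+_N[F(\varphi-a_N)]\to\bbE[F(\varphi)]$ for every bounded Lipschitz function $F$ of the coordinates in a finite set $K$. Take a box $U\supseteq K$ and write
\[
 \varphi-a_N=\psi^U+(\xi^U-a_N)\,.
\]
For $x\in U$, the mean $\bbE^+_N[\xi^U_x]$ is an average of values of $u_N$ on $\partial U$, so it equals $a_N+o(1)$ by Lemma~\ref{lem:flat}. With Lemma~\ref{lem:BL} we get
\begin{equation}\label{eq:xi}
 \limsup_{N\to\infty}\bbE^+_N\big[(\xi^U_x-a_N)^2\big]\leq\bbE\big[(\xi^U_x)^2\big]=g(x,x)-g_U(x,x)\,,\qquad x\in U\,.
\end{equation}
In particular $\min_U\xi^U\to\infty$ in $\bbP^+_N$-probability.

By~\eqref{eq:markov}, the law of $\psi^U$ under $\bbP^+_N[\,\cdot\,|\cF_{U^c}]$ is its law under $\bbP$ conditioned on the event $\{\psi^U\geq-\xi^U\text{ on }U\cap V_N\}$, with $\xi^U$ held fixed. Since $\min_U\xi^U$ diverges, the probability of this event tends to $1$ in $\bbP^+_N$-probability. Conditioning on an event of probability $1-\delta$ changes a law by at most $\delta$ in total variation. Hence $\bbE^+_N[F(\psi^U)]\to\bbE[F(\psi^U)]$. We now use~\eqref{eq:xi} to compare $F(\psi^U)$ with $F(\varphi-a_N)$ under $\bbP^+_N$, and with $F(\varphi)$ under $\bbP$. This gives
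\[
 \limsup_{N\to\infty}\big|\bbE^+_N[F(\varphi-a_N)]-\bbE[F(\varphi)]\big|\leq C(F)\sum_{x\in K}\big(g(x,x)-g_U(x,x)\big)^{1/2}\,.
\]
The right-hand side tends to $0$ as $U\uparrow\bbZ^d$.
\end{proof}

\begin{remark}
In~\cite{CP}, mixing ensures that every box of the coarse graining, of side about $N^{2/d}$, contains a positive proportion of sites of high variance. Here such sites need only be equidistributed at scale $N$, as in~\eqref{eq:weak}. Regions of size $o(N)$ without good sites do no harm, because the maximum principle carries the lower bound on $u_N$ across them. This is why ergodicity suffices.
\end{remark}

\end{document}
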